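\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\fg{\mathfrak{g}}
\newcommand\bF{\mathbf{F}}
\newcommand\sV{\mathsf{V}}
\newcommand\go{\mathsf{o}}
\newcommand\Fcat{\mathcal{F}}
\newcommand\Mcat{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cW{\mathcal{W}}
\newcommand\cu{\mathord{\cup}}
\newcommand\ca{\mathord{\cap}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\tr}{tr}

\tikzset{cz/.style={baseline=-0.5ex},wipe/.style={white,line width=3pt}}
\newcommand\pic[1]{\begin{tikzpicture}[cz] #1 \end{tikzpicture}}

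\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\setenumerate[1]{label=(\alph*)}
\begin{document}

\title{A complete graphical calculus for $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the relations of Savage and Westbury for the $26$-dimensional module over the quantized enveloping algebra of type $F_4$ are complete: their full functor from diagrams to modules is also faithful. The resulting finite presentation remains valid at every nonzero complex number that is not a root of unity, and at $q=1$, where it proves a conjecture of Gandhi, Savage, and Zainoulline.
\end{abstract}

\subjclass[2020]{18M15, 18M30, 17B25, 17B37}
\keywords{Monoidal category, string diagram, quantized enveloping algebra, $F_4$, second fundamental theorem}

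\maketitle
\tableofcontents

\section{Introduction}

Presenting a category of invariant tensors by string diagrams involves two tasks, which correspond to the two fundamental theorems of invariant theory. One must find enough generators, so that the functor from diagrams to modules is full, and enough relations, so that it is faithful. For the fundamental modules over a quantized enveloping algebra $U_q(\fg)$, both tasks were carried out in rank two by Kuperberg \cite{Kup96}, in type $A$ in \cite{CKM14}, in type $C$ in \cite{BERT21}, and recently in type $B$ in \cite{BER26}. The only exceptional type on this list is $G_2$.

In type $F_4$, the natural starting point is the $26$-dimensional simple module $\sV$. Diagrammatic identities for its invariant tensors go back to Cvitanovi\'c \cite[Ch.~19]{Cvi08}. Gandhi, Savage, and Zainoulline \cite{GSZ21} organized such identities into a monoidal category $\Fcat_1$, constructed a full functor from it to $\fg$-modules, and conjectured that this functor is faithful. Savage and Westbury \cite{SW22} then found a deformation $\Fcat_q$ over $\Q(q)$. Their main theorem provides a full functor
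\[
    \bF_q \colon \Fcat_q \to \Mcat_q
\]
to the category of finite-dimensional type $1$ modules over $U_q(\fg)$. They left open whether $\bF_q$ is faithful, and also the weaker question of whether their relations evaluate every closed diagram. At $q=1$, closed diagrams of bounded size have been evaluated by computer, in work of Thurston \cite{Thu04} and Westbury \cite{Wes26} showing that the dimension parameter can take only finitely many values. To our knowledge, both questions have remained open, in the classical as well as the quantum setting.

The purpose of this paper is to answer them. We show (Theorem~\ref{main}) that \emph{the functor $\bF_q$ is faithful}. No further relations are needed, and passing to the additive Karoubi envelope gives a monoidal equivalence
\[
    \Kar(\Fcat_q) \simeq \Mcat_q.
\]
We prove the same statement when $q$ is specialized to any $\xi \in \C^\times$ that is not a root of unity, and also at $q=1$, where it is the conjecture of \cite{GSZ21}.

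The proof has two steps. The first works over every commutative ring in which the relations make sense. We show that a diagram with $a$ inputs and $b$ outputs can be rewritten so that it never uses more than $\max(a,b)$ strands at a time (Theorem~\ref{width}). In particular, closed diagrams are scalars and morphism spaces are finitely generated. For the second step, consider relations that are missing from the presentation and have as few endpoints as possible. They form a finite-dimensional representation of a braid group, on which all caps and trivalent vertices vanish. The eigenvalues in such a representation turn out to be incompatible with moving one strand around all of the others. Hence the diagrammatic category has no nonzero proper tensor ideal (Theorem~\ref{simple}).

Several ingredients have precedents. Liu \cite{Liu15} showed that a Yang--Baxter relation among $2$-boxes suffices to evaluate closed diagrams. Our Proposition~\ref{YB} is a relation of this kind, but it holds only modulo diagrams factoring through fewer strands, and Section~\ref{sec:width} is designed to control these extra terms. Studying the part of a tensor power that does not come from smaller powers is the method of Wenzl \cite{Wen03}. Martirosyan and Wenzl \cite[\S3.4]{MW16} observed that, on this part of $\sV_q^{\otimes n}$, the braid group acts through a Birman--Murakami--Wenzl (BMW) algebra. Lemma~\ref{BMW} derives one BMW relation from the presentation. The determinant argument that follows it is in the style of Vafa \cite{Vaf88}.

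As an application, we show in Section~\ref{sec:braid} that $R$-matrices generate the algebras $\End_{U_q(\fg)}(\sV_q^{\otimes n})$. Two problems are not settled here. We do not compare the diagrammatic category with tilting modules at roots of unity, and we obtain the spanning set proposed in \cite[Conj.~6.11]{SW22} only for diagrams with at most five endpoints.

\subsection*{Computations}

All computations in this paper can be checked by hand. Some of the results that we quote from \cite{SW22} were verified there with SageMath.

\section{The diagrammatic category\label{sec:def}}

In this section we recall the category of \cite{SW22}, over a more general ground ring, and the results about it that we need. Let $[n] = (q^n-q^{-n})/(q-q^{-1})$ and
\[
    \Lambda = \Z\big[q^{\pm1}, [3]^{-1}, [4]^{-1}\big].
\]
The elements $[2]$ and $1+q^4$ divide $[4]$, so they are units of $\Lambda$. This ring contains
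\[
    \delta = \frac{[3][8][13][18]}{[4][6][9]},\qquad
    \phi = \frac{[2][7][12]}{[4][6]},\qquad
    z = \frac{q^{-4}-q^4}{[3]},
\]
the first two being Laurent polynomials. Until the end of Section~\ref{sec:width}, $\kk$ is an arbitrary commutative $\Lambda$-algebra.

Our arguments keep track of the positions of strands, so we write diagrams as words. The composite $fg$ is $f$ drawn above $g$. We write $f_i$ for $f$ with $i-1$ vertical strands added on its left, and as many on its right as the context requires.

\begin{defin}[{\cite[Def.~2.8]{SW22}}]
Let $\Fcat = \Fcat_\kk$ be the strict $\kk$-linear monoidal category with one generating object $\go$, generating morphisms
\[
    m = \pic{\draw (-.2,-.2)--(0,0)--(.2,-.2) (0,0)--(0,.2);}\,,\quad
    \sigma = \pic{\draw (.2,-.2)--(-.2,.2); \draw[wipe] (-.2,-.2)--(.2,.2); \draw (-.2,-.2)--(.2,.2);}\,,\quad
    \sigma^{-1} = \pic{\draw (-.2,-.2)--(.2,.2); \draw[wipe] (.2,-.2)--(-.2,.2); \draw (.2,-.2)--(-.2,.2);}\,,\quad
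    \cu \colon \one \to \go^{\otimes2},\quad
    \ca \colon \go^{\otimes2} \to \one,
\]
and the relations below. In them, $s = m_2\cu_1$ and
\[
    U = \cu\ca,\qquad
    I = sm = \pic{\draw (-.2,-.3)--(0,-.1)--(.2,-.3) (-.2,.3)--(0,.1)--(.2,.3) (0,-.1)--(0,.1);}\,,\qquad
    H = m_1s_2 = \pic{\draw (-.3,-.2)--(-.1,0)--(-.3,.2) (-.1,0)--(.1,0) (.3,-.2)--(.1,0)--(.3,.2);}\,,
\]
while $\Rot(f) = \ca_1 f_2 \cu_3$ is the one-step rotation of $f \colon \go^{\otimes2} \to \go^{\otimes3}$.
\begin{gather}
    \ca_1\cu_2 = 1 = \ca_2\cu_1,\qquad s = m_1\cu_2,\qquad \ca_1\sigma_2^{\pm1} = \ca_2\sigma_1^{\mp1},\qquad \sigma^{\pm1}\sigma^{\mp1}=1,
    \\
    \sigma_1\sigma_2\sigma_1 = \sigma_2\sigma_1\sigma_2,\qquad m_2\sigma_1\sigma_2 = \sigma m_1,\qquad \sigma_2\sigma_1 s_2 = s_1\sigma,
    \\ \label{scalars}
    \ca\sigma = q^{24}\ca,\qquad m\sigma = q^{12}m,\qquad ms = \phi,\qquad \ca\cu = \delta,\qquad m\cu = 0,
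    \\ \label{skein}
    \sigma - \sigma^{-1} = z(1 - U + H - I),
    \\ \label{CH}
    H\sigma = \tfrac{[2]}{[4]}\big(q^{-2} + q^{14}U + q^6\sigma\big) - q^4H - q^8I,
    \\ \label{square}
    \begin{aligned}
        H^2 &= \tfrac{q^{10}+q^8+q^6+q^4+1}{q^4(q^4+1)^2} + \tfrac{q^2(q^{10}+q^6+q^4+q^2+1)}{(q^4+1)^2}\,U - \tfrac{[2][3][6]}{[4]^2}\,\sigma
        \\ &\qquad + \tfrac{q^{10}+2q^6+q^2+1}{q^8+q^4}\,H + \tfrac{q^{10}+q^8+2q^4+1}{q^6+q^2}\,I,
    \end{aligned}
    \\ \label{pent}
    H_1s_2H = \sum_{k=0}^4 \Rot^k\Big( -H_1s_2 - \tfrac{[7]}{[4]^2}\,s_1 + \tfrac{[3]^2}{[4]^2}\,\sigma_1s_2 \Big).
\end{gather}
We write $\Fcat(a,b)$ for the $\kk$-module of morphisms $\go^{\otimes a} \to \go^{\otimes b}$.
\end{defin}

Note that $\Fcat_\kk(a,b) = \kk \otimes_\Lambda \Fcat_\Lambda(a,b)$. By \cite[Prop.~2.4]{SW22} and the discussion following it, which apply over any commutative ring, $\Fcat$ is a strict pivotal ribbon category. We may therefore apply planar isotopies, rotate relations, and bend endpoints between the top and the bottom of a diagram. For example, $H = m_2s_1$, $\sigma s = q^{12}s$, and $\sigma\cu = q^{24}\cu$. Naturality of the braiding gives, for $x \in \Fcat(2,2)$,
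\begin{equation} \label{slide}
    \begin{aligned}
        s_2\sigma^{\pm1} &= \sigma_1^{\pm1}\sigma_2^{\pm1}s_1, &\qquad s_1\sigma^{\pm1} &= \sigma_2^{\pm1}\sigma_1^{\pm1}s_2,
        \\
        \sigma^{\pm1}m_1 &= m_2\sigma_1^{\pm1}\sigma_2^{\pm1}, & x_2\sigma_1^{\pm1}\sigma_2^{\pm1} &= \sigma_1^{\pm1}\sigma_2^{\pm1}x_1.
    \end{aligned}
\end{equation}
In particular $H\sigma = q^{12}m_1\sigma_2s_1 = \sigma H$. In \cite{SW22}, relation \eqref{CH} is written in terms of $m_1\sigma_2s_1$.

\begin{lem} \label{two}
The span of $1,U,H,I,\sigma$ is a subalgebra of $\Fcat(2,2)$ containing $\sigma^{-1}$. For $x$ in this span, we have $mx \in \kk m$, $\ca x \in \kk\ca$, $xs \in \kk s$, and $x\cu \in \kk\cu$. Furthermore,
\begin{equation} \label{CHpm}
    H\sigma^{\pm1} + q^{\pm4}H \in \kk + \kk\sigma^{\pm1} + \kk U + \kk I.
\end{equation}
\end{lem}

\begin{proof}
The claims about $mx$ and $\ca x$ follow from \eqref{scalars} and its rotations, except for the claim about $mH$. Composing \eqref{skein} with $m$ gives $(q^8-1)mH \in \kk m$. Composing \eqref{CH} with $m$, and using $H\sigma = \sigma H$, gives $(q^8+1)mH \in \kk m$. The ideal generated by $q^8 \pm 1$ contains $2$, and hence contains the unit $(1+q^4)^2$. So $mH \in \kk m$. A half turn gives the claims about $xs$ and $x\cu$.

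This takes care of all products with a factor $U$ or $I$. The elements $\sigma^{-1}$, $H\sigma = \sigma H$, and $H^2$ lie in the span by \eqref{skein}--\eqref{square}, and so does $\sigma^2$, as we see on multiplying \eqref{skein} by $\sigma$. Finally, \eqref{CHpm} follows from \eqref{CH} and its product with $q^{-4}\sigma^{-1}$.
\end{proof}

Let $\fg$ be the complex simple Lie algebra of type $F_4$, with short roots of squared length $2$. We write $L(\lambda)$ for a simple module of highest weight $\lambda$, numbering the fundamental weights so that $L(\omega_1)$ is the adjoint module and $\sV = L(\omega_4)$. Then
\begin{equation} \label{decomp}
    \sV^{\otimes2} \cong L(0) \oplus \sV \oplus L(\omega_1) \oplus L(\omega_3) \oplus L(2\omega_4),
\end{equation}
and the exterior square is $L(\omega_1) \oplus L(\omega_3)$. The simple summands of $L(\omega_1)^{\otimes2}$ have dimensions $1$, $52$, $324$, $1053$, and $1274$, so $\sV$ is not among them. Let $\nu_N$ be the dimension of the space of invariants in $\sV^{\otimes N}$. We have $(\nu_0,\dotsc,\nu_5) = (1,0,1,1,5,15)$. All of these multiplicities are the same for the $U_q(\fg)$-module $\sV_q$ of highest weight $\omega_4$.

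Write $\Fcat_q$ for $\Fcat_{\Q(q)}$, and $\Fcat_\xi$ for $\Fcat_\C$ with $q = \xi$. By \cite[Rem.~2.9]{SW22}, $\Fcat_1$ is the category of \cite{GSZ21}, up to a rescaling of the cup and cap. Let $\Mcat_1$ be the category of finite-dimensional $\fg$-modules.

\begin{theo}[{\cite[Th.~6.7, 6.8]{SW22}, \cite[Th.~5.1, Prop.~5.2, 5.5]{GSZ21}}] \label{known}
There are full monoidal functors $\bF_q \colon \Fcat_q \to \Mcat_q$ and $\bF_1 \colon \Fcat_1 \to \Mcat_1$. The first sends $\go$ to $\sV_q$ and $\sigma$ to the $R$-matrix, and the second sends $\go$ to $\sV$ and $\sigma$ to the flip. Both $\Kar(\bF_q)$ and $\Kar(\bF_1)$ are essentially surjective.
\end{theo}

\section{Diagrams with at most five endpoints\label{sec:five}}

In this section we establish the local rewriting rules used in Section~\ref{sec:width}. We call $m_i,\ca_i$ the \emph{lowering morphisms}, $s_i,\cu_i$ the \emph{raising morphisms}, and $\sigma_i,H_i$ the \emph{letters}. Together these are the \emph{elementary morphisms}. The symbols $d,d'$ will always denote elements of $\{m,\ca\}$, and $u,u'$ elements of $\{s,\cu\}$. By \eqref{skein}, composites of elementary morphisms span $\Fcat$.

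\begin{defin}
For $a+b \le 5$, let $X(a,b) \subseteq \Fcat(a,b)$ be the span of the diagrams that can be obtained, by bending and rotating, from
\[
    1_\one,\qquad 1_\go,\qquad m,\qquad 1_{\go\otimes\go},\quad H,\quad \sigma,\qquad s \otimes 1_\go,\quad H_1s_2,\quad \sigma_1^{\pm1}s_2.
\]
The last three have five endpoints. We write $f \in X$ if $f$ lies in one of these spaces.
\end{defin}

Thus $X(0,1) = 0$, and $X(2,2)$ is the algebra of Lemma~\ref{two}. By \eqref{skein}, the two diagrams $\sigma_1^{\pm1}s_2$ agree modulo crossingless diagrams in $X$. Listing the rotations, we see that $X(2,3)$ is spanned by the fifteen diagrams
\begin{gather}
    \label{listA}
    s_1,\quad s_2,\quad s_1U,\quad s_1I,\quad s_2I,\quad s_1H,\quad s_2H,\quad s_1\sigma,\quad s_2\sigma,
    \\ \label{listB}
    \cu_1m,\quad \cu_2m,\quad \sigma_2\cu_1m,
    \\ \label{listC}
    H_1s_2 = H_2s_1,\quad \sigma_1s_2,\quad \sigma_2s_1,
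\end{gather}
and that they still span if any of their crossings are inverted.

The device of sliding and rotating at the end of the next proof is adapted from the proof of \cite[Lem.~4.3]{SW22}.

\begin{prop} \label{closed}
Suppose $f \in X$ is composed, on either side, with an elementary morphism. If the result has at most five endpoints, then it lies in $X$.
\end{prop}

\begin{proof}
Up to bending, the operation either inserts an arc between neighbouring endpoints, attaches a trivalent vertex at one endpoint, or attaches one of $\cu,s,\sigma,H$ along two neighbouring endpoints. Operations of the first two kinds send the spanning diagrams to spanning diagrams. For the third kind, we bend the two endpoints to the bottom and all others to the top. So we must show that $fg \in X$ for $f \in X(2,b)$, $b \le 3$, and $g \in \{\cu,s,\sigma,H\}$. For $b \le 2$ this follows from Lemma~\ref{two} and \eqref{scalars}. This proves the proposition whenever $f$ has at most four endpoints.

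Let $b=3$. If $f$ is in \eqref{listA} or \eqref{listB}, then $fg \in X$ by the cases already treated. It remains to consider
\[
    f \in \{H_1s_2,\ \sigma_1^{-1}s_2,\ \sigma_2^{-1}s_1\}.
\]
If $g \in \{\cu,s\}$, then $s_ig \in X$ has at most four endpoints, so $fg \in X$. It follows that the spaces $X(a,b)$ are stable under composition with $U_i$ and $I_i$ on either side. Next, $H_1s_2H \in X$ by \eqref{pent}, while \eqref{slide} gives $\sigma_1^{-1}s_2\sigma = \sigma_2s_1$ and $\sigma_2^{-1}s_1\sigma = \sigma_1s_2$. We are left with
\[
    H_1s_2\sigma =
    \pic{\draw (-.4,.5)--(-.3,0)--(0,.25)--(.3,0)--(.4,.5) (0,.25)--(0,.5) (-.3,0)--(.3,-.45); \draw[wipe] (-.3,-.45)--(.1,-.15); \draw (-.3,-.45)--(.3,0);}
    \ ,\qquad \sigma_1^{-1}s_2H,\qquad \sigma_2^{-1}s_1H.
\]
Each of these is a \emph{kite}: a quadrilateral whose corners are three trivalent vertices and one crossing, with the five remaining legs running to the boundary.

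A kite is determined by the position and the type of its crossing. We have
\[
    H_1s_2(\sigma-\sigma^{-1}) = zH_1s_2(1-U+H-I) \in X,
\]
so the class of a kite in $\Fcat(2,3)/X(2,3)$ depends only on the position. Let $k$ be the class of $H_1s_2\sigma^{\pm1}$. The diagrams $H_1\sigma_2^{\pm1}s_1$ are also kites, and their class is $\varrho k$ for a rotation $\varrho$, which satisfies $\varrho^5=1$. By \eqref{slide},
\[
    H_1s_2\sigma^{\pm1} = (H\sigma^{\pm1})_1\,\sigma_2^{\pm1}s_1.
\]
We substitute \eqref{CHpm}. The terms $\sigma_2^{\pm1}s_1$, $U_1\sigma_2^{\pm1}s_1$, $I_1\sigma_2^{\pm1}s_1$, and $\sigma_1^{\pm1}\sigma_2^{\pm1}s_1 = s_2\sigma^{\pm1}$ all lie in $X$. Hence $k = -q^{\pm4}\varrho k$ for both signs. It follows that $q^8k = k$ and $k = \varrho^5k = -q^{20}k = -q^4k$. Since $1+q^4$ is a unit, $k=0$, and so all kites lie in $X$.
\end{proof}

\begin{lem} \label{left}
Let $b \in \{1,2\}$. In the following statements, $x$ ranges over $\{\sigma,H\}$ and $f$ ranges over the spaces $X(a',b')$ with $a',b' \le 2$.
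\begin{enumerate}
    \item The space $X(b,3)$ is spanned by morphisms $u_1f$, $u_2f$, and $x_2u_1f$.
    \item The space $X(3,b)$ is spanned by morphisms $fd_1$, $fd_2$, and $fd_1x_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $X(1,3)$ is spanned by $\cu_1$, $\cu_2$, $s_1s$, $s_2s$, and $\sigma_2\cu_1$. For $X(2,3)$, use \eqref{listA}--\eqref{listC}, with $\sigma_1s_2$ replaced by $\sigma_1^{-1}s_2 = \sigma_2s_1\sigma^{-1}$. For (b), turn these lists upside down and use $m_2H_1 = m_1H_2$ and $m_2\sigma_1^{-1} = \sigma^{-1}m_1\sigma_2$.
\end{proof}

We need just one fact about six endpoints. For $i \in \{1,2\}$, let $Y_i = \{x_i : x \in X(2,2)\} \subseteq \Fcat(3,3)$. Let $J$ be the span of the composites $fg$ with $f \in X(b,3)$, $g \in X(3,b)$, and $b \in \{1,2\}$. It contains $U_i$ and $I_i$. By Proposition~\ref{closed}, it is stable under multiplication by $Y_1$ and $Y_2$ on both sides.

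\begin{prop} \label{YB}
We have $Y_1Y_2Y_1 + J = Y_2Y_1Y_2 + J$.
\end{prop}

\begin{proof}
A half turn exchanges $Y_1$ with $Y_2$ and preserves $J$. So it suffices to show that $Y_1Y_2Y_1$ is contained in $Z := Y_2Y_1Y_2 + J$. Let $x,y \in X(2,2)$. The elements $x_1y_1$, $x_1U_2y_1$, and $x_1I_2y_1$ clearly lie in $Z$.

Since $H_2 = m_3s_2$, we have $x_1H_2y_1 = m_3(f \otimes 1_\go)$, where $f = x_1s_2y$ lies in $X(2,3)$ by Proposition~\ref{closed}. We check that $m_3(f \otimes 1_\go) \in Z$ for each $f$ in \eqref{listA}--\eqref{listC}. Below, $v \in X(2,2)$.
\begin{itemize}
    \item For $f = s_1v$ we obtain $s_1m_2v_1 \in J$.
    \item For $f = s_2v$ and $f = v_1s_2$ we obtain $H_2v_1$ and $v_1H_2$.
    \item For $f = f'm$ with $f' \in X(1,3)$ we obtain $m_3(f' \otimes 1_\go)\,m_1$. This lies in $J$, since $m_3(f' \otimes 1_\go)$ is $f'$ with a trivalent vertex attached at one endpoint.
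    \item For $f = \sigma_2s_1$ we obtain $m_3\sigma_2s_1 = \sigma_2m_2\sigma_3^{-1}s_1 = \sigma_2H_1\sigma_2^{-1}$, by \eqref{slide}.
\end{itemize}
Thus $Y_1H_2Y_1 \subseteq Z$.

Finally, consider $x_1\sigma_2y_1$. It clearly lies in $Z$ if $x \in \{1,U,I\}$. In the other two cases, \eqref{slide} gives
\[
    \sigma_1\sigma_2y_1 = y_2\sigma_1\sigma_2 \in Z,\qquad
    H_1\sigma_2y_1 = \sigma_2\big(\sigma_1H_2\sigma_1^{-1}y_1\big) \in \sigma_2Z \subseteq Z. \qedhere
\]
\end{proof}

\section{Reducing the width\label{sec:width}}

In this section we show that the rules of Section~\ref{sec:five} simplify arbitrary diagrams. The \emph{width} of a composite of elementary morphisms is the largest $n$ for which $\go^{\otimes n}$ occurs as its source, its target, or an intermediate object. Note that $H$ counts as a single step, of width two. Let $\cW_n$ be the linear subcategory spanned by the composites of width at most $n$, including the identities of $\one,\go,\dotsc,\go^{\otimes n}$. For $a,b \le 2$, we have $X(a,b) \subseteq \cW_{\max(a,b)}$.

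Fix $n \ge 2$ and put $\cW = \cW_{n-1}$. A \emph{word} is a product of letters in $\Fcat(n,n)$. Its \emph{shape} is its sequence of subscripts, read from left to right. For a word $w$ of length $\ell \ge 0$, we call $d_iwu_j$ a \emph{peak} of length $\ell$. If $w$ has shape $(i+1,i+2,\dotsc,i+\ell)$, we call $d_iw$ a \emph{staircase} of length $\ell$.

\begin{lem} \label{moves}
\leavevmode
\begin{enumerate}
    \item A word of shape $(k,k)$ is a linear combination of shorter words, $U_k$, and $I_k$.
    \item If $|k-k'|=1$, a word of shape $(k,k',k)$ is a linear combination of words of shape $(k',k,k')$, shorter words, and composites $v u_j f d_i v'$, where $f \in \cW$ and $v,v'$ are words of length at most one.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Lemma~\ref{two}. For (b), apply Proposition~\ref{YB} to the three strands involved, and expand each factor in terms of $1,U,H,I,\sigma$. Products with a factor $U$ or $I$ lie in $J$, and Lemma~\ref{left} puts the elements of $J$ in the stated form.
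\end{proof}

\begin{prop} \label{peak}
Let $M_\ell$ be the span of the composites $fS$, where $f \in \cW$ and $S$ is a staircase of length at most $\ell$. The following hold for all $\ell \ge 0$.
\begin{enumerate}
    \item If $w$ is a word of length $\ell$, then every $d_iw$ lies in $M_\ell$.
    \item Every peak of length $\ell$ lies in $\cW$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\ell$, assuming both statements for all smaller lengths.

(a) We use a second induction, on $i$. Call a sequence of length $\ell$ \emph{good} if $d_iw \in M_\ell$ for both choices of $d$ and all words $w$ of that shape.

If $w'$ and $w''$ are words of length less than $\ell$ and $f \in \cW$, the induction hypothesis gives
\[
    (d_iw'u_j)\, f\, (d'_{i'}w'') \in M_\ell.
\]
By Lemma~\ref{moves}, it follows that a sequence with two equal neighbouring entries is good, and that goodness is unchanged by braid moves $(k,k+1,k) \leftrightarrow (k+1,k,k+1)$. It is also unchanged by swapping neighbouring entries that differ by at least two. Moreover, a sequence is good if it begins in one of the following ways.
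\begin{itemize}
    \item It begins with $k$, where $|k-i| \ge 2$. Then the first letter moves past $d_i$ and becomes a morphism of $\cW$, leaving a shorter word.
    \item It begins with $i$. Then $d_i$ absorbs the first letter, by Lemma~\ref{two}.
    \item It begins with $i-1$. Apply Proposition~\ref{closed} and Lemma~\ref{left}(b) on the strands $i-1,i,i+1$. They express $d_ix_{i-1}$ in terms of morphisms $fd'_{i-1}$, $fd'_i$, and $fd'_{i-1}y_i$, with $f \in \cW$ and $y_i$ a letter. The first two kinds shorten the word. The third keeps its length and decreases $i$.
    \item It begins with $(i+1,i)$. The same results, on the strands $i,i+1,i+2$, replace the first two letters by at most one.
\end{itemize}
In summary, a sequence is good if its first entry is not $i+1$, or if it begins with $(i+1,i)$.

Now take any sequence, and let $p$ be maximal such that it begins with $(i+1,\dotsc,i+p)$. If $p = \ell$ we have a staircase, and the case $p=0<\ell$ was just treated. Otherwise, let $k \ne i+p+1$ be the next entry. If $k < i$ or $k > i+p+1$, we can move $k$ to the front. If $k = i$, we can move it to the second position. If $k = i+p$, two neighbouring entries are equal. If $i < k < i+p$, we move $k$ to the left until $(k,k+1,k)$ appears, replace this by $(k+1,k,k+1)$, and move the first $k+1$ to the front. In every case the sequence is good.

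(b) By (a) and the induction hypothesis, it suffices to consider $Su_j$, where $S = d_iw$ is a staircase of length exactly $\ell$.

Suppose first that $\ell = 0$. If $|i-j| \ge 2$, the interchange law lets us apply $d$ before $u$, which gives a composite of width less than $n$. If $i=j$, we use \eqref{scalars}. If $|i-j|=1$, then by Proposition~\ref{closed} the peak consists of $n-3$ vertical strands and an element of $X(a,b)$ with $a,b \le 2$, so it lies in $\cW$. This last argument also applies when $\ell = 1$ and $j=i$.

In the remaining cases, write $S = S'x_k$, where $k = i+\ell$. We reduce to shorter peaks, composed with morphisms of $\cW$.
\begin{itemize}
    \item If $|j-k| \ge 2$, then $x_k$ moves past $u_j$ and becomes a morphism of $\cW$.
    \item If $j = k$, then $u_j$ absorbs $x_k$.
    \item If $j = k-1$, then $\ell \ge 2$, and the peak ends with $y_jx_{j+1}u_j$. Proposition~\ref{closed} and Lemma~\ref{left}(a) replace these two letters by at most one.
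    \item If $j = k+1$, the same results express $x_ku_{k+1}$ in terms of morphisms $u'_kf$, $u'_{k+1}f$, and $y_{k+1}u'_kf$, with $f \in \cW$. The first two kinds give shorter peaks. For the third, note that $S'$ involves only the strands $i,\dotsc,k$. So $y_{k+1}$ moves past $S'$ and becomes a morphism of $\cW$, leaving the shorter peak $S'u'_k$. \qedhere
\end{itemize}
\end{proof}

\begin{theo} \label{width}
For every commutative $\Lambda$-algebra $\kk$ and all $a,b \ge 0$, the module $\Fcat_\kk(a,b)$ is spanned by composites of width $\max(a,b)$.
\end{theo}

\begin{proof}
Consider a composite of width $n > \max(a,b)$. Each of its visits to the object $\go^{\otimes n}$ begins with a raising morphism, continues with a word, and ends with a lowering morphism. So it is a composite of peaks and morphisms of $\cW_{n-1}$. By Proposition~\ref{peak}(b), it lies in $\cW_{n-1}$. The result follows by induction on $n$.
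\end{proof}

\begin{cor} \label{finite}
\leavevmode
\begin{enumerate}
    \item Every $\Fcat_\kk(a,b)$ is a finitely generated $\kk$-module.
    \item If $a+b \le 5$, then $\Fcat_\kk(a,b) = X(a,b)$, and this module is free of rank $\nu_{a+b}$. In particular, every closed diagram is a unique scalar multiple of the empty diagram.
    \item The functors $\bF_q$ and $\bF_1$ are injective on morphisms with at most five endpoints.
\end{enumerate}
\end{cor}

\begin{proof}
By bending, it is enough to consider $\Fcat(N,0)$. Theorem~\ref{width} gives $\Fcat(0,0) = \kk 1_\one$ and $\Fcat(1,0) = 0$. For $N \ge 2$, Theorem~\ref{width} and Proposition~\ref{peak}(a) show that $\Fcat(N,0)$ is spanned by composites $fS$, where $S$ is one of the finitely many staircases on $N$ strands and $f \in \Fcat(N',0)$ with $N' < N$. Part (a) follows by induction.

For $N \le 5$, Theorem~\ref{width} and Proposition~\ref{closed} give $\Fcat(N,0) = X(N,0)$, which is spanned by $\nu_N$ diagrams. Since $\bF_q$ and $\bF_1$ are full, this proves (c). It also shows that these diagrams are linearly independent over $\Q(q)$. So they form a basis over $\Lambda$, and therefore over $\kk$.
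\end{proof}

\section{Tensor ideals\label{sec:ideals}}

Throughout this section, $\kk$ is a field, and we assume that either $q \in \kk^\times$ is not a root of unity, or $\kk = \C$ and $q=1$. In both cases $[n] \ne 0$ for all $n \ge 1$. Our goal is to show that $\Fcat$ has no nonzero proper tensor ideal. Put $\mu = -[3][8]/[4]$.

\begin{lem} \label{adjoint}
There is an idempotent $e \in \Fcat(2,2)$ such that
\begin{gather} \label{edef}
    \mu e \equiv 1 + \sigma - q^{-1}\tfrac{[4]}{[3]}(1+H) \pmod{\kk U + \kk I},
    \\ \label{eprop}
    Ue = Ie = 0,\qquad \sigma e = e\sigma = -q^6e,\qquad He = \tfrac{[2][7]}{[4]}\,e,\qquad e_1H_2e_1 = 0.
\end{gather}
\end{lem}

\begin{proof}
It suffices to work over the ring $\Lambda' \subseteq \Q(q)$ obtained from $\Lambda$ by inverting all $[n]$, $n \ge 1$. By Corollary~\ref{finite}, an identity over $\Lambda'$ with at most five endpoints can be checked after applying $\bF_q$.

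Let $e$ be the element $e_{\omega_1}$ of \cite[\S7]{SW22}. The formula given there has coefficients in $\Lambda'$ and satisfies \eqref{edef}. By \cite[Prop.~7.2]{SW22}, $\bF_q(e)$ is the projection onto the summand $L(\omega_1)$ in \eqref{decomp}. So $e$ is an idempotent, $Ue = Ie = 0$, and $\sigma$ and $H$ commute with $e$ and act on it by scalars. By \eqref{skein} and \eqref{CH}, multiplying the right side of \eqref{edef} by $\sigma$ multiplies it by $-q^6$, modulo $U$ and $I$. Thus $\sigma e = -q^6e$. Then \eqref{skein} gives $(1+H)e = \frac{[3][6]}{[4]}e$, and $[3][6]-[4] = [2][7]$.

Since $\sV_q$ is not a summand of $L(\omega_1)^{\otimes2}$, and all modules are self-dual, there is no nonzero homomorphism $L(\omega_1) \to L(\omega_1) \otimes \sV_q$. Hence $e_1s_2e = 0$, and so $e_1H_2e_1 = m_3\big((e_1s_2e) \otimes 1_\go\big) = 0$.
\end{proof}

Eliminating $H$ between \eqref{skein} and \eqref{edef} gives
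\begin{equation} \label{kauffman}
    (q\sigma)^{-1} - q\sigma \equiv (q-q^{-1})(1-\mu e) \pmod{\kk U + \kk I}.
\end{equation}

Now suppose that $N \ge 3$, and that $K \subseteq \Fcat(0,N)$ is a subspace satisfying
\begin{equation} \label{primitive}
    \Fcat(N,N)K \subseteq K,\qquad U_iK = I_iK = 0 \quad (1 \le i < N).
\end{equation}
By Corollary~\ref{finite}, $K$ is finite dimensional. We will show that $K=0$. By \eqref{kauffman}, as operators on $K$,
\begin{equation} \label{hecke}
    (\sigma_i+1)(\sigma_i-q^{-2})(1-e_i) = 0.
\end{equation}

\begin{lem} \label{BMW}
If $q$ is not a root of unity, then $\sigma_i^{-1}\sigma_{i+1}^{-1}e_i = q^4\sigma_i\sigma_{i+1}e_i$ on $K$, for $1 \le i \le N-2$.
\end{lem}

\begin{proof}
To simplify notation, take $i=1$. All identities below are between operators on $K$. Put $g = q\sigma$, $E = \mu e$, and $r = -q^7$, so that $gE = rE$. By \eqref{skein} and \eqref{eprop},
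\[
    E_1(\sigma_2-\sigma_2^{-1})E_1 = z\mu E_1 = (q^8-q^{-8})E_1.
\]
We may therefore define $D = E_1\sigma_2E_1 + q^{-8}E_1 = E_1\sigma_2^{-1}E_1 + q^8E_1$. Then
\[
    E_1g_2E_1 = r^{-1}E_1 + qD,\qquad E_1g_2^{-1}E_1 = rE_1 + q^{-1}D.
\]
By \eqref{slide}, we have $g_1E_2g_1^{-1} = g_2^{-1}E_1g_2$. Hence
\[
    g_1E_2E_1 = rg_2^{-1}E_1g_2E_1 = g_2^{-1}E_1 - q^8g_2^{-1}D.
\]
Using \eqref{kauffman} twice, we obtain
\begin{equation} \label{defect}
    \begin{aligned}
        (g_1^{-1}g_2^{-1} - g_1g_2)E_1
        &= (q-q^{-1})\big( (1-E_1)g_2^{-1}E_1 + g_1(1-E_2)E_1 \big)
        \\
        &= (q-q^{-1})\big(q^8g_2^{-1} - q^{-1}\big)D.
    \end{aligned}
\end{equation}
It remains to show that $D=0$. By \eqref{slide}, the left side of \eqref{defect} equals $E_2(g_1^{-1}g_2^{-1} - g_1g_2)$, so it is annihilated by $1-e_2$. Thus $(\sigma_2-q^8)(1-e_2)D = 0$. Since $q^8 \notin \{-1,q^{-2}\}$, it follows from \eqref{hecke} that $D = e_2D$. We also have $D = e_1D$ by definition. Therefore
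\[
    0 = e_1H_2e_1D = e_1H_2e_2D = \tfrac{[2][7]}{[4]}\,D. \qedhere
\]
\end{proof}

\begin{prop} \label{quantum}
If $q$ is not a root of unity, then $K=0$.
\end{prop}

\begin{proof}
Let $C_\pm = \sigma_{N-1}^{\pm1} \dotsm \sigma_1^{\pm1}$. Every $f \in \Fcat(0,N)$ can be written as $(1_\go \otimes f')\cu$ with $f' \in \Fcat(1,N-1)$. By naturality, $C_\pm f = (f' \otimes 1_\go)\sigma^{\pm1}\cu = q^{\pm24}(f' \otimes 1_\go)\cu$. Hence
\begin{equation} \label{around}
    C_+ = q^{48}C_- \quad \text{on } K.
\end{equation}

Let $T_\pm = (\sigma_{N-2}^{\pm1}\sigma_{N-1}^{\pm1}) \dotsm (\sigma_1^{\pm1}\sigma_2^{\pm1})$ be the braid that carries the first two strands across the others. In the braid group we have $C_\pm^2 = T_\pm\sigma_1^{\pm2}$. So \eqref{around} and \eqref{eprop} give $T_+e_1 = q^{72}T_-e_1$ on $K$. On the other hand, applying Lemma~\ref{BMW} and \eqref{slide} to each of the $N-2$ factors gives $T_-e_1 = q^{4(N-2)}T_+e_1$. Since $T_+$ is invertible and $q^{4N+64} \ne 1$, we conclude that $e_1 = 0$ on $K$.

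By \eqref{hecke}, the determinant of $\sigma_1$ on $K$ is now $\pm q^{-2p}$ for some integer $p \ge 0$. All of the $\sigma_i$ are conjugate, so taking determinants in \eqref{around} gives
\[
    q^{-4p(N-1)} = q^{48\dim K}.
\]
As $q$ is not a root of unity, $\dim K = 0$.
\end{proof}

At $q=1$, equation \eqref{around} carries no information. We use its infinitesimal version instead.

\begin{prop} \label{classical}
If $\kk = \C$ and $q=1$, then $K=0$.
\end{prop}

\begin{proof}
The category $\Fcat_1$ is symmetric monoidal. For $x \in \Fcat_1(2,2)$, write $x_{ij}$ for $x$ acting on the strands $i$ and $j$. Choose $t \in \Fcat_1(2,2)$ such that $\bF_1(t)$ is the action of the Casimir tensor in $\fg \otimes \fg$. The Casimir element acts on $L(\lambda)$ by $c_\lambda = (\lambda,\lambda+2\rho)$, which takes the values $0,24,36,48,52$ on the five summands in \eqref{decomp}. So $\bF_1(t)$ acts on them by $\frac12c_\lambda - 24$, that is, by $-24,-12,-6,0,2$. By Corollary~\ref{finite}(c),
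\begin{equation} \label{tvalues}
    t\cu = -24\cu,\qquad et = -6e,\qquad t \equiv 1 + \sigma - 6e \pmod{\C U + \C I}.
\end{equation}

We claim that, for all $f \in \Fcat_1(a,b)$,
\[
    (t_{12} + \dotsb + t_{1,b+1})(1_\go \otimes f) = (1_\go \otimes f)(t_{12} + \dotsb + t_{1,a+1}).
\]
This property is preserved by composition and tensor product, and it is clear for $f = \sigma$. For $f \in \{m,\cu,\ca\}$, it is an identity with at most five endpoints, and it holds after applying $\bF_1$ because $\bF_1(f)$ is $\fg$-linear. The claim follows from Corollary~\ref{finite}(c). Writing an element of $K$ as $(1_\go \otimes f)\cu$, we deduce that
\begin{equation} \label{casimir}
    t_{12} + \dotsb + t_{1N} = -24 \quad \text{on } K.
\end{equation}

Consider the operator $y = e_1\sigma_2e_1$ on $e_1K$. Since $\sigma_2e_1\sigma_2 = \sigma_1e_2\sigma_1$ and $\sigma e = -e$, we have $y^2 = e_1e_2e_1$. Since $\mu = -6$, equations \eqref{edef} and \eqref{eprop} give $-6e_1e_2e_1 = y - \frac13$. Thus $(6y-1)(3y+1) = 0$. By \eqref{tvalues}, $e_1t_{23}e_1 = 2y + \frac23$, so the eigenvalues of this operator lie in $\{0,1\}$. In particular, $c := \tr_K(e_1t_{23})$ is a nonnegative integer.

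Conjugating by permutations that preserve $\{1,2\}$, we see that $\tr_K(e_1t_{1j}) = c$ for all $j \ge 3$. Multiplying \eqref{casimir} by $e_1$ and taking traces gives
\[
    -6\dim e_1K + (N-2)c = -24\dim e_1K.
\]
Hence $e_1K = 0$. Then each $t_{1j}$ acts on $K$ as $1+\sigma_{1j}$, which has nonnegative trace. Taking the trace of \eqref{casimir} shows that $K=0$.
\end{proof}

\begin{theo} \label{simple}
Suppose that $\kk$ is a field and $q \in \kk^\times$ is not a root of unity, or that $\kk = \C$ and $q=1$. Then the only proper tensor ideal of $\Fcat_\kk$ is zero.
\end{theo}

\begin{proof}
Let $\cN$ be a nonzero proper tensor ideal. By bending, there is a least $N$ such that $K := \cN(0,N)$ is nonzero. By Corollary~\ref{finite}, we have $\Fcat(0,0) = \kk1_\one$, $\Fcat(0,1) = 0$, and $\Fcat(0,2) = \kk\cu$. Since $\cN$ is proper and $\ca\cu = \delta \ne 0$, it follows that $N \ge 3$. By minimality, every lowering morphism annihilates $K$. So $K$ satisfies \eqref{primitive}, contradicting Proposition~\ref{quantum} or~\ref{classical}.
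\end{proof}

\section{The equivalence with the category of modules\label{sec:equiv}}

In this section we prove our main result. We first construct the functor at a number $\xi \in \C^\times$ that is not a root of unity. Let $\Mcat_\xi$ be the category of finite-dimensional type $1$ modules over $U_\xi(\fg)$. This category is semisimple, and the characters of its simple objects are given by Weyl's formula; see \cite{APW91,Jan96}. So tensor product multiplicities in $\Mcat_\xi$ agree with those in $\Mcat_q$. Let $\sV_\xi$ be the simple object of highest weight $\omega_4$, and let $\cO$ be the localization of $\C[q]$ at the ideal $(q-\xi)$. This is a discrete valuation ring in which every $[n]$, $n \ge 1$, is a unit.

\begin{lem} \label{specialize}
There is a monoidal functor $\bF_\xi \colon \Fcat_\xi \to \Mcat_\xi$ sending $\go$ to $\sV_\xi$ and $\sigma$ to the $R$-matrix.
\end{lem}

\begin{proof}
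Extend the scalars of $\bF_q$ to $\C(q)$. Let $U_\cO(\fg)$ be the $\cO$-subalgebra of $U_q(\fg)$ generated by the standard generators, and let $\sV_\cO \subseteq \sV_q$ be the $U_\cO(\fg)$-submodule generated by a highest weight vector. It is a lattice, and its reduction modulo $q-\xi$ is $\sV_\xi$, since it has the same character. The $R$-matrix and its inverse preserve $\sV_\cO^{\otimes2}$, by \cite[Cor.~24.1.6]{Lus10}.

Choose $\alpha,\beta \in \C(q)^\times$ such that $\alpha\bF_q(\ca)$ and $\beta\bF_q(m)$ preserve the lattices and have nonzero reductions. The reduction of the first is a nonzero invariant form on a simple module, so it is nondegenerate. Hence $\alpha^{-1}\bF_q(\cu)$ preserves the lattices. So does $\alpha^{-1}\beta\bF_q(s)$, and its reduction is nonzero, being obtained by bending that of $\beta\bF_q(m)$. The module $\sV_\xi$ occurs exactly once in the semisimple module $\sV_\xi^{\otimes2}$. Therefore the composite $\alpha^{-1}\beta^2\bF_q(ms) = \alpha^{-1}\beta^2\phi$ is a unit of $\cO$. As $\phi$ is also a unit, we may take $\alpha = \beta^2$.

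Now $f \mapsto \beta^{a-b}\bF_q(f)$, for $f \in \Fcat_\cO(a,b)$, is a monoidal functor under which all generators preserve the lattices. Its reduction modulo $q-\xi$ is the required functor.
\end{proof}

\begin{theo} \label{main}
The functor $\bF_q \colon \Fcat_q \to \Mcat_q$ is fully faithful. So is $\bF_\xi \colon \Fcat_\xi \to \Mcat_\xi$, whenever $\xi = 1$ or $\xi \in \C^\times$ is not a root of unity. These functors induce monoidal equivalences
\[
    \Kar(\Fcat_q) \simeq \Mcat_q \qquad \text{and} \qquad \Kar(\Fcat_\xi) \simeq \Mcat_\xi.
\]
\end{theo}

\begin{proof}
The kernel of each functor is a proper tensor ideal, so each is faithful by Theorem~\ref{simple}. For $\bF_q$ and $\bF_1$, the remaining claims are Theorem~\ref{known}. In particular, $\dim \Fcat_q(a,b) = \nu_{a+b}$.

Suppose that $\xi$ is not a root of unity. By Corollary~\ref{finite}(a), $\Fcat_\cO(a,b)$ is a finitely generated $\cO$-module, and we have just seen that its rank is $\nu_{a+b}$. Hence
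\[
    \dim \Fcat_\xi(a,b) \ge \nu_{a+b} = \dim \Hom_{U_\xi(\fg)}(\sV_\xi^{\otimes a},\sV_\xi^{\otimes b}),
\]
and so the faithful functor $\bF_\xi$ is full. Every simple object of $\Mcat_\xi$ is a summand of a tensor power of $\sV_\xi$, because the corresponding statement holds in $\Mcat_q$. Thus $\Kar(\bF_\xi)$ is essentially surjective.
\end{proof}

\section{The braid group action\label{sec:braid}}

We conclude with an application to centralizer algebras. The analogous result for the $7$-dimensional module in type $G_2$ is due to Lehrer and Zhang \cite{LZ06}; a diagrammatic proof was given by Morrison \cite{Mor11}.

\begin{theo}
For all $n \ge 2$, the algebra $\End_{U_q(\fg)}(\sV_q^{\otimes n})$ is generated by the $R$-matrices acting on adjacent tensor factors. The same holds at every $\xi \in \C^\times$ that is not a root of unity.
\end{theo}

\begin{proof}
By Theorem~\ref{main}, we must show that the subalgebra $B_n$ generated by the $\sigma_i$ is all of $\Fcat(n,n)$.

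The five-dimensional commutative algebra $\Fcat(2,2)$ has the three one-dimensional factors spanned by $U$, $I$, and $e$. By \eqref{edef} and \eqref{kauffman}, the remaining factor has basis $1,\sigma$, and $(\sigma+1)(\sigma-q^{-2}) = 0$ there. So $\Fcat(2,2) \cong \kk^5$, and, using \eqref{skein},
\[
    \sigma \mapsto \big(q^{24},\, q^{12},\, -q^6,\, -1,\, q^{-2}\big),\qquad
    H \mapsto \big(\phi,\, -\tfrac{[9]}{[3]},\, \tfrac{[2][7]}{[4]},\, -1,\, \tfrac{[2]}{[4]}\big).
\]
The entries of $\sigma$ are distinct, which settles the case $n=2$. We also see that $H$ is invertible. The linear map $y \mapsto m_1y_2s_1$ on $\Fcat(2,2)$ becomes multiplication by $H$ after a quarter turn, so it is bijective. Choose $y$ with $m_1y_2s_1 = \sigma$.

Let $n \ge 3$ and assume the result for $n-1$. The map $f \mapsto \phi^{-1}s_1fm_1$ from $B_{n-1}$ to $\Fcat(n,n)$ is multiplicative. Up to the factor $\phi^{-1}$, it sends $1$ to $I_1$, $\sigma_1$ to $I_1y_2I_1$, and $\sigma_i$ to $\sigma_{i+1}I_1$ for $i \ge 2$. Hence $s_1\Fcat(n-1,n-1)m_1 \subseteq B_n$. The identities
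\[
    s_{j+1} = \sigma_j\sigma_{j+1}s_j\sigma_j^{-1},\qquad
    \cu_{j+1} = \sigma_j\sigma_{j+1}\cu_j,\qquad
    \cu_1 = \phi^{-1}U_1s_2s_1
\]
show that every raising morphism with target $\go^{\otimes n}$ has the form $bs_1f$, for some $b \in B_n$ and some morphism $f$. In the same way, every lowering morphism with source $\go^{\otimes n}$ has the form $fm_1b$. So every composite $u_jfd_i \in \Fcat(n,n)$ lies in $B_n$. By Theorem~\ref{width}, these composites and the letters generate $\Fcat(n,n)$.
\end{proof}

\end{document}
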